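\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{maintheorem}{Theorem}
\newtheorem{maincor}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Sp{\mathbb{S}}
\def\TT{\mathbb{T}}
\def\g{\gamma}
\def\G{\Gamma}
\def\la{\lambda}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\PSL}{PSL}
\numberwithin{equation}{section}

\begin{document}

\title{Self-similar Cantor sets that are not Julia sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\geq 3$ we construct a self-similar Cantor set in $\R^n$ that is not the Julia set of any uniformly quasiregular map of $\Sp^n$. In fact, every discrete and open self-map of $\Sp^n$ that leaves the set completely invariant is a homeomorphism. This answers a question raised by Vellis \cite{Ve}, and shows that the additional dimension in the realization theorem of Fletcher and Vellis cannot be removed. When $n=3$, a diffeomorphism of a neighborhood of the set carries it onto a Julia set.
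\end{abstract}

\maketitle

\section{Introduction}

The \emph{realization problem} of quasiregular dynamics asks which compact subsets of $\Sp^n=\R^n\cup\{\infty\}$ are Julia sets. A non-injective quasiregular map $f$ of $\Sp^n$ or $\R^n$ is \emph{uniformly quasiregular} (UQR) if the dilatations of its iterates are bounded, and its \emph{Julia set} $J(f)$ is the set where the iterates are not normal. The Julia set is completely invariant, that is, $f^{-1}(J(f))=J(f)$. The map is \emph{hyperbolic} if the closure of the forward orbit of its branch set misses $J(f)$.

The first UQR maps in higher dimensions, due to Iwaniec and Martin \cite{IM}, have Cantor Julia sets. Among Cantor sets, the natural candidates are those of \emph{bounded geometry}, meaning uniformly perfect and uniformly disconnected. These were uniformized by MacManus in the plane, and by Vellis in general at the cost of one dimension.

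\begin{theorem}[\cite{MM,Ve}]\label{thm:V}
Let $X\subset\R^n$ be a Cantor set of bounded geometry. Set $n'=2$ if $n=2$, and $n'=n+1$ if $n\geq3$. Then a quasiconformal homeomorphism of $\R^{n'}$ maps the ternary Cantor set onto $X$.
\end{theorem}

Fletcher and Vellis deduced the following realization theorem.

\begin{theorem}[\cite{FV}]\label{thm:FV}
With $X$ and $n'$ as above, $X$ is the Julia set of a hyperbolic UQR map of $\Sp^{n'}$.
\end{theorem}

Wild Cantor sets show that Theorem \ref{thm:V} needs the additional dimension. They do not show the same for Theorem \ref{thm:FV}, because Julia sets can be wild. Fletcher and Wu \cite{FW} realized an Antoine necklace in $\Sp^3$. Cantor sets of higher genus were realized in \cite{FS,FSV}, and Pankka and Wu \cite{PW} realized a wild Cantor set in $\Sp^4$. The question left open in \cite[\S1]{Ve} is whether every \emph{self-similar} Cantor set in $\R^n$, $n\geq3$, is a Julia set in its own dimension.

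The closest earlier obstructions are due to Fletcher, Stoertz and Vellis \cite{FSV}. They proved that a Cantor Julia set of a hyperbolic UQR map of $\Sp^3$ has finite genus, and that each value of its local genus is taken on a dense subset. Self-similar sets with disjoint pieces pass both tests. For obstructions that concern curves rather than Cantor sets, see \cite{BGHM,QC}.

We answer the question in the negative in every dimension. A \emph{branched cover} is a continuous, discrete and open map.

\begin{maintheorem}\label{thm:main}
Let $n\geq3$ and let $m$ be a sufficiently large odd integer. There exist orientation preserving similarities $\varphi_0,\dots,\varphi_{m-1}$ of $\R^n$ with a common ratio $\rho<1$, and a Cantor set
\[ X=\varphi_0(X)\sqcup\dots\sqcup\varphi_{m-1}(X)\subset\R^n, \]
such that every branched cover $f:\Sp^n\to\Sp^n$ with $f^{-1}(X)=X$ is a homeomorphism.
\end{maintheorem}

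Nothing is assumed about the regularity of $f$, and its branch set may meet $X$.

\begin{maincor}\label{cor:1}
For every $n\geq 3$ there is a self-similar Cantor set $X\subset\R^n$ that is the Julia set of a UQR map of $\Sp^{n+1}$, but of no UQR map of $\Sp^n$ or $\R^n$. Moreover, no homeomorphism of $\Sp^n$ maps $X$ onto the Julia set of a UQR map of $\Sp^n$.
\end{maincor}

The maps $\varphi_i^{-1}$ define an expanding, conformal, $m$-to-one map near $X$, so $X$ carries the local dynamics of a hyperbolic Julia set. Our second result confirms, in dimension three, that the obstruction is global.

\begin{maintheorem}\label{thm:twist}
For $n=3$, the set $X$ of Theorem \ref{thm:main} lies in the interior of a smooth solid torus $T$ which has an orientation preserving diffeomorphism $h:T\to T$ such that $h(X)$ is the Julia set of a hyperbolic UQR map of $\Sp^3$.
\end{maintheorem}

We do not obtain a characterization of Cantor Julia sets. The two theorems show that, in $\R^3$, none can be given in terms of the metric geometry of the set or the quasiconformal type of its neighborhoods.

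The set $X$ is an exactly self-similar version of the necklaces of Antoine and Blankinship \cite{Bl}, with $m$ links in each chain; compare the quasi-self-similar necklace in $\R^4$ of \cite{PW}. To see why the parity of $m$ matters, suppose that $f$ maps each link of some chain onto the initial unknotted torus. Then $f$ kills the longitude of each link. That longitude is the product of the meridians of the two neighboring links. Going twice around an odd chain, we find that the image of a meridian is conjugate to its inverse, which is impossible in a hyperbolic $3$-manifold group. Most of the proof consists in showing that a map which avoids this behavior has degree $\pm1$.

That a map must respect the stages of a necklace is an idea going back to Sher \cite{Sh}, who treated homeomorphisms of $\R^3$. Our use of abelian subgroups follows the theory of high dimensional graph manifolds \cite{FLS}, and fundamental groups were used to restrict open self-maps in \cite{BGHM}.

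In \S\ref{sec:prelim} we collect the results we quote, in \S\ref{sec:necklace} we construct $X$ and compute the fundamental group of its complement, and in \S\ref{sec:rigid} we study endomorphisms of this group. The main results are proved in \S\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

Non-constant quasiregular maps are branched covers \cite{Ri}. The local indices $i(x,f)$ of a branched cover $f:\Sp^n\to\Sp^n$ are nonzero and all have the same sign \cite{Va}, \cite[I.4]{Ri}. If $W$ is a compact $n$-dimensional submanifold and $y\notin f(\partial W)$, then $\deg(f,W,y)$ is the sum of the local indices over $W\cap f^{-1}(y)$. In particular, a branched cover of degree $\pm1$ is a homeomorphism. If $f(W)\subset\R^n$, then $\deg(f,W,y)$ is the winding number of $f|_{\partial W}$ about $y$.

We use Bass--Serre theory \cite{Se}, and two facts about actions on trees without inversions \cite[I.6]{Se}.
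\begin{enumerate}
\item[(T1)] If each of $x$, $y$ and $xy$ fixes a vertex, then they fix a common vertex.
\item[(T2)] A finitely generated abelian group fixes a vertex or acts by translations on a line.
\end{enumerate}

Let $K\subset\PSL_2(\mathbb C)$ be a torsion-free lattice. Its maximal abelian subgroups are the cusp subgroups, which have rank two, and the stabilizers of axes, which are cyclic. Each is its own normalizer, and two distinct ones intersect trivially. It follows that no nontrivial element of $K$ is conjugate in $K$ to its inverse.

The next result is needed only for Theorem \ref{thm:twist}. It follows from \cite[Theorem 6.2]{BE} by removing a ball and coning. A branched cover of surfaces is \emph{simple} if each fiber has at most one branch point, and that point has index two.

\begin{theorem}[Berstein--Edmonds]\label{thm:BE}
Let $W$ be a compact connected oriented PL $3$-manifold with connected boundary. Every simple PL branched cover $\partial W\to\Sp^2$ of degree at least three extends to a PL branched cover of $W$ onto the closed $3$-ball, taking interior to interior.
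\end{theorem}

\section{Self-similar necklaces}\label{sec:necklace}

For the rest of the paper $n\geq3$, $q=n-2$, and $m\geq5$ is an odd integer, large in terms of $n$. Let $e_1,\dots,e_n$ be the standard basis of $\R^n$, and let $D$ be the closed unit disk in the span of $e_2,e_3$.

\subsection{The chain}
Identify the exterior of one component of the Whitehead link with $(\R/\Z)\times D$, so that the meridian $b$ of that component is a circle $(\R/\Z)\times\{z\}$. The other component lifts to a chain of disjoint smooth closed curves $\g+ie_1$, $i\in\Z$, in the interior of $\R\times D\subset\R^3$. The curve $\g$ is unknotted, because the clasped disk spanning the Whitehead curve lifts to an embedded disk.

Let $N$ be the exterior of the resulting $m$ curves in $(\R/m\Z)\times D$, and let $\Pi=\pi_1(N)$. Thus $N$ is an $m$-fold cyclic cover of the Whitehead link exterior. It has $m$ \emph{inner} boundary tori and one \emph{outer} boundary torus.

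In its two-bridge presentation \cite[Chapter 12]{BZ}, the Whitehead link group is generated by meridians $a,b$, and its peripheral subgroups are
\[ \langle a,\ bab^{-1}a^{-1}b^{-1}ab\rangle\qquad\text{and}\qquad\langle b,\ aba^{-1}b^{-1}a^{-1}ba\rangle. \]
Put $g_i=(ba)^ia(ba)^{-i}$ for $i\in\Z$, and $\sigma=(ba)^m$. These elements generate $\Pi$, and $\sigma g_i\sigma^{-1}=g_{i+m}$. Set
\begin{equation}\label{eq:rel}
\ell_i=g_{i+1}g_{i-1},\qquad \mu=g_0g_1^{-1}g_0^{-1}g_1,\qquad t=b^m.
\end{equation}
Then $\ell_0=(bab^{-1}a^{-1}b^{-1}ab)a$ and $\mu=(aba^{-1}b^{-1}a^{-1}ba)b^{-1}$. So $g_i$ and $\ell_i$ are a meridian and a longitude of the $i$-th link. By \eqref{eq:rel}, this longitude has linking number zero with $\g+ie_1$ in $\R^3$. The outer torus has group $\langle\mu,t\rangle$, where $\mu$ is represented by $\partial D$ and $t$ by $\R/m\Z$.

Let $\overline N$ be the Dehn filling of the outer torus that kills $t$, and let $\overline\Pi=\pi_1(\overline N)$. We keep the same names for the images of elements of $\Pi$ in $\overline\Pi$. Both manifolds are link exteriors in $\Sp^3$. The group $H_1(\overline N)$ is free abelian on the classes $[g_i]$, $i\in\Z/m$, and $H_1(N)$ is free abelian on these classes and $[t]$. In both groups
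\begin{equation}\label{eq:hom}
[\ell_i]=[g_{i-1}]+[g_{i+1}],\qquad[\mu]=0.
\end{equation}

The next lemma is standard; see also \cite{NR} for the geometry of chain links.

\begin{lemma}\label{lem:hyp}
For large $m$, the interiors of $N$ and $\overline N$ have complete hyperbolic metrics of finite volume, for which the cyclic symmetry of the chain is an orientation preserving isometry. The class $\mu$ represents the unique shortest closed geodesic of $\overline N$.
\end{lemma}

\begin{proof}
The Whitehead link complement is hyperbolic, so its cover $N$ is too. The manifold $\overline N$ is an $m$-fold orbifold cover of the filling of the Whitehead link exterior in which $b$ has order $m$. By the hyperbolic Dehn surgery theorem \cite[Theorem 5.8.2]{Th}, \cite{DM}, these orbifolds are hyperbolic for large $m$ and converge geometrically to the Whitehead link complement. The singular core is a geodesic whose length tends to zero, while the lengths of the other closed geodesics stay bounded below. The core lifts to a single geodesic of the same length in $\overline N$, which represents $\mu$.
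\end{proof}

\subsection{The similarities}
Parametrize $\g$ by arclength on $\TT=\R/L\Z$. Choose a smooth frame $E:\TT\to SO(3)$ with $E(s)e_1=\g'(s)$, such that the push-off of $\g$ along $Ee_2$ has linking number zero with $\g$. Extend $E(s)$ to $\R^n$ by fixing $e_4,\dots,e_n$. If $n=3$, let $A$ be the identity. Otherwise let $A\in SO(n)$ act by
\[ e_1\mapsto e_4\mapsto e_5\mapsto\dots\mapsto e_n\mapsto e_1,\qquad e_2\mapsto e_2,\qquad e_3\mapsto\pm e_3. \]
Following $e_1$ around this cycle of length $q$, we obtain
\begin{equation}\label{eq:register}
E(s_1)A\,E(s_2)A\cdots E(s_q)A\,e_1=E(s_1)e_1\qquad\text{for all }s_1,\dots,s_q\in\TT.
\end{equation}
Define
\[ \rho=(L/m)^{1/q},\qquad\psi_s(y)=\g(s)+\rho E(s)Ay,\qquad\varphi_i=\psi_{i\rho^q}\quad(i\in\Z/m). \]
These maps are orientation preserving similarities of ratio $\rho$. For $0\leq k\leq q$, let $T^{(k)}$ be the image of
\[ \Theta_k:\TT^k\times D\to\R^n,\qquad\Theta_k(s_1,\dots,s_k,z)=\psi_{s_1}\circ\dots\circ\psi_{s_k}(z). \]
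Once $\rho\le 1/2$, all these sets lie in the open ball of radius $R=2+2\max|\g|$ about the origin. Implied constants below do not depend on $m$.

Let $V_0$ be the span of $e_2,e_3$, and let $V_k=\R^{k+2}$ for $k\geq1$. For $k<q$, the space $AV_k$ is the orthogonal complement of $e_1$ in $V_{k+1}$. Hence, for large $m$, the map
\begin{equation}\label{eq:tube}
\TT\times\{y\in V_k:|y|\leq2R\}\to V_{k+1},\qquad(s,y)\mapsto\psi_s(y),
\end{equation}
is a diffeomorphism onto a tubular neighborhood of $\g$. The $y$-component of its inverse has derivative $O(\rho^{-1})$. By induction, $\Theta_k$ is an embedding into $V_k$, and the coordinate $z$ has derivative $O(\rho^{-k})$ on $T^{(k)}$. Note that $T^{(1)}$ is the closed $\rho$-neighborhood of $\g$ in $\R^3$.

Set $T=T^{(q)}$. The circle $\partial D$ is the \emph{meridian} of $T$. The $q$ circle factors of $\TT^q\times\{z\}$, $z\in\partial D$, are its \emph{longitudes}, numbered in order.

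\begin{lemma}\label{lem:outside}
The group $\pi_1(\Sp^n\setminus\inte T)$ is infinite cyclic and generated by the meridian. All longitudes are trivial in it.
\end{lemma}

\begin{proof}
We prove the corresponding statement for $T^{(k)}\subset V_k$. For $k=1$ it holds since $\g$ is unknotted and has the zero framing. Let $1\leq k<q$. The part of $V_{k+1}\setminus\inte T^{(k+1)}$ inside the tube \eqref{eq:tube} has fundamental group $\Z\times\pi_1(V_k\setminus\inte T^{(k)})$, with the first factor generated by the new longitude. This factor is also the fundamental group of the boundary of the tube. The complement of the tube is simply connected, as $\dim V_{k+1}\geq4$. Van Kampen's theorem completes the induction.
\end{proof}

We now check that the sets $\varphi_i(T)$ form the product of the chain with a torus. Write $s'=(s_2,\dots,s_q)$.

\begin{lemma}\label{lem:pattern}
For large $m$ there is a diffeomorphism $\Xi:(\R/m\Z)\times\TT^{q-1}\times D\to T$ such that $\Xi(x,s',z)=\Theta_q(\rho^qx,s',z)$ near the boundary, and
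\begin{equation}\label{eq:pattern}
\Xi(i+x,s',z)=\varphi_i\circ\psi_{s_2}\circ\dots\circ\psi_{s_q}(xe_1+z)\qquad\text{whenever }xe_1+z\in T^{(1)}.
\end{equation}
\end{lemma}

\begin{proof}
Use $\omega=\rho^{1-q}A\Theta_{q-1}(s',z)$ to identify $\TT^{q-1}\times D$ with a set $Q\subset e_1^\perp$. On $Q$ we have $|\omega|\leq R\rho^{1-q}$, and the function $z$ has derivative $O(1)$. Put
\begin{align*}
\nu(x,\omega)&=\g(\rho^qx)+\rho^qE(\rho^qx)\omega,\\
\alpha_i(x,\omega)&=\g(\rho^qi)+\rho^qE(\rho^qi)\big((x-i)e_1+\omega\big).
\end{align*}
On $(\R/m\Z)\times Q$ the map $\nu$ equals $\Theta_q(\rho^qx,s',z)$. By \eqref{eq:register}, $\alpha_i(i+x,\omega)$ equals the right side of \eqref{eq:pattern}.

On the convex set where $|x-i|\leq3R$ and $|\omega|\leq2R\rho^{1-q}$, differentiation gives $D(\alpha_i^{-1}\circ\nu)=I+O(\rho)$. Also $\alpha_i=\nu$ when $x=i$. Hence $\kappa_i=\nu^{-1}\circ\alpha_i$ is defined for $|x-i|\leq2R$, $\omega\in Q$, and is within $O(\rho)$ of the identity in the $C^1$ norm.

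Fix, independently of $m$, a smooth function $\chi$ that equals $1$ near $\g$, is supported in the interior of $[-2R,2R]\times D$, and has integer translates with disjoint supports. The map
\[ \kappa=\mathrm{id}+\sum_i\chi(x-i,z)\,(\kappa_i-\mathrm{id}) \]
is within $O(\rho)$ of the identity in the $C^1$ norm, and equals the identity near the boundary of $(\R/m\Z)\times Q$. For large $m$ it is therefore a diffeomorphism of this set, and $\chi=1$ on $T^{(1)}$. Take $\Xi=\nu\circ\kappa$.
\end{proof}

Since $T$ is the union of the sets $\psi_{s_2}\circ\dots\circ\psi_{s_q}(T^{(1)})$, Lemma \ref{lem:pattern} shows that the sets $\varphi_i(T)$ are disjoint and lie in $\inte T$. For a finite word $u=i_1\cdots i_k$ in the alphabet $\Z/m$, write $|u|=k$ and $T_u=\varphi_{i_1}\circ\dots\circ\varphi_{i_k}(T)$. The empty word is $\varnothing$, and the words $ui$ are the \emph{children} of $u$. Our Cantor set is
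\[ X=\bigcap_{k\geq0}\ \bigcup_{|u|=k}T_u, \]
and we put $X_u=X\cap T_u$. Clearly $X$ is the disjoint union of the sets $\varphi_i(X)$.

\subsection{The group of the complement}
Let $\mu_u$ and $\la_{u,1},\dots,\la_{u,q}$ be the meridian and the longitudes of $T_u$. By Lemma \ref{lem:pattern}, the piece $Y_u=T_u\setminus\bigcup_i\inte T_{ui}$ is diffeomorphic to $N\times\TT^{q-1}$. In $\pi_1(Y_u)=\Pi\times\Z^{q-1}$, the second factor has basis $\la_{u,2},\dots,\la_{u,q}$, and
\begin{equation}\label{eq:glue}
\mu_u=\mu,\quad\la_{u,1}=t,\quad\mu_{ui}=g_i,\quad\la_{ui,q}=\ell_i,\quad\la_{ui,j}=\la_{u,j+1}\ \ (j<q)
\end{equation}
for $0\le i<m$. Here we suppress signs coming from orientations. They do not depend on $u$ or $i$, and do not affect the arguments.

Let $\G=\pi_1(\Sp^n\setminus X)$. By van Kampen's theorem and Lemma \ref{lem:outside}, $\G$ is obtained by amalgamating the groups $\pi_1(Y_u)$ according to \eqref{eq:glue} and killing the longitudes of $T$. This kills $\la_{u,j}$ whenever $j+|u|\leq q$. Dividing $\pi_1(Y_u)$ and $\pi_1(\partial T_u)$ by these elements gives groups
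\[ G_u=K_u\times Z_u\qquad\text{and}\qquad P_u. \]
Here $K_u=\Pi$ if $|u|\geq q$, and $K_u=\overline\Pi$ otherwise. The group $Z_u$ is free abelian on the surviving $\la_{u,j}$ with $j\geq2$, and $P_u$ is free abelian on $\mu_u$ and all surviving $\la_{u,j}$. By Lemma \ref{lem:hyp}, the gluing maps are injective, with images
\[ P_u=\langle\mu,t\rangle\times Z_u\subset G_u,\qquad P_{ui}=\langle g_i,\ell_i\rangle\times Z_u\subset G_u. \]
So $\G$ is the fundamental group of a tree of groups, with vertex groups $G_u$ and edge groups $P_u$, $u\neq\varnothing$. We regard all of these as subgroups of $\G$.

Let $\mathcal T$ be the Bass--Serre tree. Each vertex and each edge has a word as its \emph{type}. An edge of type $ui$ has an \emph{upper} endpoint of type $u$ and a \emph{lower} endpoint of type $ui$. The stabilizer of a vertex $v$ of type $u$ is a conjugate $G_v=K_v\times Z_v$ of $G_u$. Likewise, each edge stabilizer has its own meridian and longitudes. We call a conjugate of a nonzero power of $\mu_w$ a \emph{meridional element of type $w$}.

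\begin{lemma}\label{lem:fixed}
The action of $\G$ on $\mathcal T$ has the following properties.
\begin{enumerate}
\item An element fixing two distinct edges at a vertex $v$ lies in $Z_v$, which has rank at most $q-1$. If $q\geq2$, the pointwise stabilizer of a path of three edges has rank at most $q-2$.
\item The fixed set of a meridional element of type $w$ is a single closed edge of type $w$ if $w\neq\varnothing$, and a single vertex of type $\varnothing$ otherwise.
\item Suppose that a conjugate $x$ of $\la_{w,q}$, $w\neq\varnothing$, fixes a vertex $v$. Then $x$ is conjugate in $G_v$ to some $\ell_j$, to a basis element of $Z_v$, or, if $K_v=\Pi$, to $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma \ref{lem:hyp} and \S\ref{sec:prelim}, distinct edges at $v$ have stabilizers $B\times Z_v$ and $B'\times Z_v$, where $B,B'$ are distinct maximal abelian subgroups of $K_v$. Thus $B\cap B'=1$. If $v,v'$ are the endpoints of an edge, then by \eqref{eq:glue} the group $Z_v\cap Z_{v'}$ is generated by the longitudes of that edge numbered $2,\dots,q-1$.

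(2) A meridional element of an edge has nontrivial $K_v$-component at both endpoints, so (1) applies. A nonzero power of $\mu_\varnothing$ is loxodromic in $G_\varnothing=\overline\Pi$, so it lies in no cusp subgroup and fixes no edge.

(3) A nontrivial longitude of an edge has the stated form at both endpoints. Conversely, suppose that $x$ has the stated form at $v$ and fixes an edge at $v$. Then $x$ is a longitude of that edge. This is clear if $x\in Z_v$. Otherwise, by (1), the only edge at $v$ that $x$ fixes is the one given by its cusp. The claim now propagates through the connected fixed set of $x$.
\end{proof}

\section{Rigidity results}\label{sec:rigid}

We begin with a single chain. The trace computation below is a form of the rigidity of thrice-punctured spheres \cite{Ad}.

\begin{lemma}\label{lem:chain}
Let $K$ be $\Pi$ or $\overline\Pi$, let $\theta:\Pi\to K$ be a homomorphism, and let $j$ be a permutation of $\Z/m$. Suppose that for each $i$, some conjugation in $K$ takes $\theta(g_i)$ to a nonzero power of $g_{j(i)}$ and takes $\theta(\ell_i)$ into $\langle g_{j(i)},\ell_{j(i)}\rangle$. Then the pair $(\theta(\mu),\theta(t))$ is conjugate in $K$ to $(\mu,t)$ or $(\mu^{-1},t^{-1})$.
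\end{lemma}

\begin{proof}
Write the conjugated images as $g_{j(i)}^{r_i}$ and $g_{j(i)}^{a_i}\ell_{j(i)}^{b_i}$. By \eqref{eq:hom},
\[ r_{i-1}[g_{j(i-1)}]+r_{i+1}[g_{j(i+1)}]=a_i[g_{j(i)}]+b_i[g_{j(i)-1}]+b_i[g_{j(i)+1}]. \]
Since $j$ is a permutation, $a_i=0$ and $r_{i-1}=b_i=r_{i+1}$. The sequence $r_i$ has periods $2$ and $m$, and $m$ is odd. So all $r_i$ and $b_i$ equal one integer $r\neq0$.

Regard $K$ as a lattice in $\PSL_2(\mathbb C)$. By Lemma \ref{lem:hyp}, the ratio $\tau$ of the translation parameters of the commuting parabolics $\ell_i,g_i\in K$ does not depend on $i$. Hence there are nonzero nilpotent matrices $M_i$, $i\in\Z$, with
\begin{equation}\label{eq:shape}
\theta(g_i)=\pm(I+M_i),\qquad\theta(\ell_i)=\pm(I+\tau M_i).
\end{equation}
The parabolics $\theta(g_0)$ and $\theta(g_1)$ belong to different cusps. After a conjugation in $\PSL_2(\mathbb C)$ we therefore have
\[ M_0=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad M_1=\begin{pmatrix}0&0\\x&0\end{pmatrix},\qquad x\neq0. \]
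The element $\theta(g_{-1})=\theta(g_1)^{-1}\theta(\ell_0)$ is parabolic and has trace $\pm(2-\tau x)$. Thus $x=4/\tau$. Now \eqref{eq:shape} and the relations $\ell_i=g_{i+1}g_{i-1}$ determine every $\theta(g_i)$ recursively. They also determine $\theta(\sigma)$, because it conjugates $\theta(g_i)$ to $\theta(g_{i+m})$ and the pair $\theta(g_0),\theta(g_1)$ has trivial centralizer.

So $\theta$ is determined by $\tau$ up to conjugation in $\PSL_2(\mathbb C)$. The natural surjection $p:\Pi\to K$ also satisfies the hypotheses. Therefore $\theta=C\,p(\cdot)\,C^{-1}$ for some $C\in\PSL_2(\mathbb C)$. The subgroup $CKC^{-1}$ of $K$ has the same covolume as $K$, so it equals $K$. Thus $C$ induces an orientation preserving isometry of $\mathbb H^3/K$.

If $K=\overline\Pi$, then $\theta(t)=1$, and the isometry preserves the shortest geodesic $\mu$, as required. If $K=\Pi$, the isometry permutes the inner cusps, so it preserves the outer one. Up to conjugation in $K$, it acts on the lattice $\langle\mu,t\rangle\subset\mathbb C$ as multiplication by a complex number. It preserves the kernel $\langle\mu\rangle$ of the map from this lattice to $H_1(N)$, so the number is $\pm1$.
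\end{proof}

Fix a homomorphism $\Phi:\G\to\G$. For $0\leq k\leq q$, say that a word $u$ is \emph{$k$-standard with target $w$} if, after composing $\Phi$ with some conjugation,
\begin{enumerate}
\item $\Phi(P_u)\subset P_w$;
\item $\Phi(\mu_u)=\mu_w^r$ with $r\neq0$, and with $r=\pm1$ if $k\geq1$;
\item $\Phi(\la_{u,j})\in\la_{w,j}^{\pm1}\langle\la_{w,j+1},\dots,\la_{w,q}\rangle$ for $1\leq j\leq k$.
\end{enumerate}
Some of these longitudes may be trivial in $\G$. The target is unique by Lemma \ref{lem:fixed}(2).

When $u$ is understood, we write $g_i',\ell_i',\sigma'$ for the images under $\Phi$ of $g_i,\ell_i,\sigma\in K_u$, where $i\in\Z$. If the child $ui$ is $k$-standard with nonempty target, then $g_i'$ fixes a unique edge, which we denote by $\eta_i$.

\begin{lemma}\label{lem:step}
Suppose that the children of $u$ are $k$-standard, that their targets are the $m$ children of a word $w$, and that the edges $\eta_i$, $i\in\Z$, have a common upper endpoint. Then $u$ is $\min\{k+1,q\}$-standard with target $w$.
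\end{lemma}

\begin{proof}
After a conjugation, the common endpoint $v$ has stabilizer $G_w$. The group $\Phi(\langle g_i,\ell_i\rangle\times Z_u)$ fixes $\eta_i$, and $\sigma'\eta_i=\eta_{i+m}$. Hence $\Phi(G_u)\subset G_w$. The conjugations that put the children in standard form move each $\eta_i$ to an edge with upper endpoint $v$, so they are conjugations by elements of $G_w$.

The group $\Phi(Z_u)$ fixes the distinct edges $\eta_0,\eta_1$, so it lies in the center $Z_w$ of $G_w$. Let $2\leq j\leq\min\{k+1,q\}$, and let $wl$ be the target of $u0$. Since $\la_{u,j}=\la_{u0,j-1}$, the element $\Phi(\la_{u,j})$ is conjugate in $G_w$ to an element of
\[ \la_{w,j}^{\pm1}\langle\la_{w,j+1},\dots,\la_{w,q},\ell_l\rangle. \]
As it lies in $Z_w$, it equals that element, and the exponent of $\ell_l$ is zero. This gives condition (3) for $j\geq2$.

Finally, apply Lemma \ref{lem:chain} to the composition $\Pi\to G_u\to G_w\to K_w$. After a further conjugation in $G_w$, which does not affect $Z_w$, we get $\Phi(\mu_u)\in\mu_w^{\pm1}Z_w$ and $\Phi(\la_{u,1})\in\la_{w,1}^{\pm1}Z_w$. Since $\mu_u$ is a commutator in $G_u$, the $Z_w$-component of its image is trivial.
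\end{proof}

The following proposition carries information from small scales to large ones. Its proof contains the parity obstruction.

\begin{proposition}\label{prop:up}
If all children of $u$ are $q$-standard, then their targets are the $m$ distinct children of one word $w$, and $u$ is $q$-standard with target $w$.
\end{proposition}

\begin{proof}
For $i\in\Z$, let $w_i$ be the target of $ui$. Then $g_i'$ is meridional of type $w_i$, and $\ell_i'$ is conjugate to $\la_{w_i,q}^{\pm1}$.

Suppose first that all $w_i$ are empty. Then $\ell_i'=1$, so $g_{i+1}'=(g_{i-1}')^{-1}$ for all $i$. Since $m$ is odd,
\[ (\sigma')^2g_0'(\sigma')^{-2}=g_{2m}'=(g_0')^{-1}. \]
It follows that $(\sigma')^2$ preserves the unique vertex fixed by $g_0'$. So a nontrivial element of $\overline\Pi$ is conjugate in $\overline\Pi$ to its inverse, which is impossible.

Hence $w_i\neq\varnothing$ for some $i$. For any such $i$, (T1) gives a vertex $v_i$ fixed by $g_{i+1}'$, $g_{i-1}'$ and their product $\ell_i'$. Consider their classes in $H_1(G_{v_i})=H_1(K_{v_i})\oplus Z_{v_i}$. A meridional element of $G_{v_i}$ represents a nonzero multiple of some $[g_j]$ if $v_i$ is the upper endpoint of its edge, and represents zero otherwise. Thus $[\ell_i']$ lies in the span of the $[g_j]$. By Lemma \ref{lem:fixed}(3), there is $j$ such that
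\begin{equation}\label{eq:neighbors}
[g_{i-1}']+[g_{i+1}']=[\ell_i']=\pm([g_{j-1}]+[g_{j+1}]).
\end{equation}
Therefore $w_{i-1}$ and $w_{i+1}$ are nonempty and distinct, and $v_i$ is the upper endpoint of both $\eta_{i-1}$ and $\eta_{i+1}$. By induction this holds for all $i\in\Z$. In particular, $v_i=v_{i+2}$.

We claim that $v_0=v_1$. The element $\ell_0'$ fixes $v_0$ and the edge $\eta_0$, whose upper endpoint is $v_1$. It is the last longitude of $\eta_0$ or its inverse, so it does not lie in $Z_{v_1}$ and fixes no other edge at $v_1$. If $v_0\neq v_1$, the segment from $v_1$ to $v_0$ must therefore begin with $\eta_0$. The same argument for $\ell_2'$ shows that it begins with $\eta_2$. This contradicts $w_0\neq w_2$.

So the edges $\eta_i$ have a common upper endpoint, of some type $w$. Write $w_i=wj(i)$. At this vertex $[\ell_i']=\pm[\ell_{j(i)}]$, and \eqref{eq:neighbors} gives
\[ \{j(i-1),j(i+1)\}=\{j(i)-1,j(i)+1\}. \]
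Hence $j$ is a rotation or a reflection of $\Z/m$, and Lemma \ref{lem:step} applies.
\end{proof}

\section{Proof of Theorem \ref{thm:main}, Corollary \ref{cor:1} and Theorem \ref{thm:twist}}\label{sec:proof}

It remains to show that, for the homomorphism induced by a branched cover, all long words are $q$-standard. Here we use the fact that local degrees cannot cancel.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $f:\Sp^n\to\Sp^n$ be a branched cover with $f^{-1}(X)=X$. It induces a homomorphism $\Phi:\G\to\G$, defined up to conjugation. By uniform continuity there is $k_0\geq q$ such that, whenever $|u|\geq k_0$, the set $f(T_u)$ lies in some $T_x$ with $|x|=q$. Call such words $u$ \emph{long}. For $y\in X$ put
\[ d_u(y)=|\deg(f,T_u,y)|. \]
The function $d_u$ is positive exactly on $f(X_u)$, and $d_u=\sum_id_{ui}$.

\emph{Step 1. For each long word $u$ there are a word $w(u)$, with $|w(u)|\geq q$, and an integer $c(u)\geq1$ such that $\Phi(P_u)$ is conjugate to a subgroup of index $c(u)$ in $P_{w(u)}$, and}
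\begin{equation}\label{eq:cylinder}
d_u=c(u)\,\mathbf 1_{X_{w(u)}}.
\end{equation}

Let $f(T_u)\subset T_x$ with $|x|=q$. The space $T_x\setminus X$ is a tree of aspherical pieces glued along $\pi_1$-injective tori, so it is aspherical. Its fundamental group is the torsion-free subgroup $\G_x$ of $\G$ generated by the groups $G_w$ with $w$ beginning with $x$. We may assume that $\Phi(P_u)\subset\G_x$.

If $\Phi(P_u)$ had rank less than $q+1=n-1$, then $f|_{\partial T_u}$ would factor, up to homotopy in $T_x\setminus X$, through a torus of dimension less than $n-1$. Its winding numbers about points of $X$ would vanish, contrary to $d_u\not\equiv0$. So the rank is $q+1$.

Apply (T2) to the action of $\Phi(P_u)$ on the Bass--Serre tree of $\G_x$, which is a subtree of $\mathcal T$. An action by translations on a line would have a kernel of rank at least $q$, contrary to Lemma \ref{lem:fixed}(1). So $\Phi(P_u)$ fixes a vertex $v$ of this subtree. Its projection to $K_v$ has rank at least two, and hence lies in a cusp subgroup. Thus $\Phi(P_u)$ is conjugate in $\G_x$ to a subgroup of finite index $c(u)$ in some $P_{w(u)}$. By asphericity, $f|_{\partial T_u}$ is homotopic in $T_x\setminus X$ to a $c(u)$-fold covering of $\partial T_{w(u)}$. Comparing winding numbers gives \eqref{eq:cylinder}.

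\emph{Step 2. For each long word $u$, one of the following holds.}
\begin{enumerate}
\item[(a)] \emph{The words $w(ui)$ are the $m$ children of $w(u)$, and $c(ui)=c(u)$ for all $i$.}
\item[(b)] \emph{We have $w(ui)=w(u)$ and $c(ui)<c(u)$ for all $i$.}
\end{enumerate}

Indeed, by \eqref{eq:cylinder},
\[ c(u)\mathbf 1_{X_{w(u)}}=\sum_{i\in\Z/m}c(ui)\mathbf 1_{X_{w(ui)}}. \]
If every $w(ui)$ equals $w(u)$, we have (b). Otherwise, the terms with $w(ui)\neq w(u)$ add up to a positive constant on $X_{w(u)}$. Each of them is supported in one of the $m$ sets $X_{w(u)j}$, and there are at most $m$ of them. So each of these sets is the support of exactly one term, and we have (a). In case (a) we call $u$ \emph{regular}.

\emph{Step 3. A regular word $u$ is $0$-standard with target $w(u)$. If its children are $k$-standard with targets $w(ui)$, then it is $\min\{k+1,q\}$-standard.}

For $i\in\Z$, the group $\Phi(\langle g_i,\ell_i\rangle\times Z_u)$ has rank $q+1$ and fixes an edge $\eta_i$ of type $w(ui)$. By Lemma \ref{lem:fixed}(1), its fixed set is exactly this closed edge. The notation agrees with that of \S\ref{sec:rigid} when the children are standard.

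We claim that $\eta_i$ and $\eta_{i+1}$ meet. If $q\geq2$, both are fixed by $\Phi(Z_u)$, which has rank $q-1$ and so fixes no path of three edges. If $q=1$, all groups $Z_v$ are trivial, so the fixed sets of the nontrivial elements $\ell_i'$ and $g_{i+1}'$ are $\eta_i$ and $\eta_{i+1}$. These sets meet by (T1). This proves the claim.

The types of $\eta_i$ and $\eta_{i+1}$ are distinct children of $w(u)$, so the two edges meet at their upper endpoints. Hence all $\eta_i$ have a common upper endpoint $v$. The second assertion of Step 3 now follows from Lemma \ref{lem:step}.

For the first assertion, note that $\sigma'\eta_i=\eta_{i+m}$, so $\Phi(G_u)$ fixes $v$. The fixed set of $\Phi(P_u)$ is a closed edge of type $w(u)$, so $v$ is the lower endpoint of that edge. After a conjugation, we therefore have both $\Phi(G_u)\subset G_{w(u)}$ and $\Phi(P_u)\subset P_{w(u)}$. The element $\Phi(\mu_u)$ is nontrivial and is a commutator in $G_{w(u)}$. The only null-homologous elements of $P_{w(u)}$ in $G_{w(u)}$ are the powers of $\mu_{w(u)}$. So $u$ is $0$-standard.

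\emph{Step 4. Every long word $u$ is $q$-standard with target $w(u)$.}

By Step 3 and induction on $k$, this holds for any long word that is regular together with all its descendants. So it suffices to rule out case (b). Suppose that (b) occurs, and choose such a word $u$ with $c(u)$ minimal. Every proper descendant of $u$ has a smaller value of $c$, and is therefore regular. Hence the children of $u$ are $q$-standard, all with the same target $w(u)$. This contradicts Proposition \ref{prop:up}.

We can now finish the proof. By Step 4, Proposition \ref{prop:up} and downward induction on length, every word $u$ is $q$-standard with some target $w(u)$. Moreover, $w(\cdot)$ maps the children of $u$ bijectively onto the children of $w(u)$. Hence the words $w(u)$ with $|u|=k_0$ are distinct and of equal length, and the corresponding sets $X_{w(u)}$ are disjoint. For these $u$, the matrix of $\Phi:P_u\to P_{w(u)}$ is triangular with diagonal entries $\pm1$, so $c(u)=1$. For $y\in X$ we conclude that
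\[ |\deg f|=\sum_{|u|=k_0}d_u(y)=\sum_{|u|=k_0}\mathbf 1_{X_{w(u)}}(y)\leq1. \]
Thus $f$ is a homeomorphism.
\end{proof}

\subsection{Proof of Corollary \ref{cor:1}}

\begin{proof}
A self-similar set with disjoint pieces has bounded geometry, so $X$ is a Julia set in $\Sp^{n+1}$ by Theorem \ref{thm:FV}. Suppose that $h(X)=J(f)$ for a homeomorphism $h$ and a UQR map $f$ of $\Sp^n$. Then $h^{-1}\circ f\circ h$ is a non-injective branched cover leaving $X$ completely invariant, contrary to Theorem \ref{thm:main}. Finally, a UQR map of $\R^n$ with Julia set $X$ omits the infinite set $X$ near $\infty$. By Rickman's big Picard theorem \cite[IV.2]{Ri}, it extends to a quasiregular map of $\Sp^n$. The extension is onto, so it fixes $\infty$, and Theorem \ref{thm:main} applies again.
\end{proof}

\subsection{Proof of Theorem \ref{thm:twist}}

Two full twists of $T$ replace the relation $\ell_i'=1$ in the proof of Proposition \ref{prop:up} by $\ell_i'=(g_i')^2$, which is solved by taking all $g_i'$ equal. We turn this solution into a branched cover, and then insert a conformal trap as in \cite{IM}.

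\begin{proof}
Let $n=3$. Then $O=\Sp^3\setminus\inte T$ is a solid torus, and the longitude of $T$ bounds a meridian disk $\Delta$ of $O$. Regard $D$ as a subset of $\mathbb C$ and put
\[ h(\Theta_1(s,z))=\Theta_1(s,e^{\pm4\pi\sqrt{-1}\,s/L}z). \]
Choose the sign, and orient $\Delta$, so that $\varphi_i(h^{-1}(\partial\Delta))$ represents $\ell_ig_i^{-2}$ for every $i$. Define $f=h\circ\varphi_i^{-1}\circ h^{-1}$ on $h(T_i)$. We extend $f$ to a branched cover from $Y=\Sp^3\setminus\bigcup_i\inte h(T_i)$ onto $O$. Choose smooth triangulations of $Y$ and $O$ for which the boundary map is simplicial.

The curves $c_i=f^{-1}(\partial\Delta)\cap h(\partial T_i)$ have total class
\[ h_*\sum_{i\in\Z/m}\big([g_{i-1}]+[g_{i+1}]-2[g_i]\big)=0 \]
in $H_1(h(Y_\varnothing))$. So they bound a properly embedded oriented surface $\Sigma\subset Y$ that misses $O$. Discard its closed components. The two sides of each remaining component are joined by an annulus in $\partial Y$, so $\Sigma$ does not separate $h(Y_\varnothing)$. By adding tubes we may therefore assume that $\Sigma$ is connected.

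Every closed connected oriented surface is a simple $m$-fold branched cover of $\Sp^2$. Removing the preimage of a small disk shows that $f|_{\partial\Sigma}$ extends to a simple branched cover $\Sigma\to\Delta$. Extend it as a product to bicollars of $\Sigma$ and $\Delta$. Removing these bicollars from $Y$ and $O$ leaves a connected manifold $W$ with connected boundary, and a ball $B_0$. The map $\partial W\to\partial B_0$ is a simple branched cover of degree $m$, and it extends over $W$ by Theorem \ref{thm:BE}. The resulting map $f:\Sp^3\to\Sp^3$ is piecewise smooth, nondegenerate and orientation preserving, hence quasiregular. Since $O\subset\inte W$, the set $f(O)$ is a compact subset of $\inte B_0$.

Choose a finite point $p\in\inte B_0$ near which $f$ is a diffeomorphism. After postcomposing $f$ with a diffeomorphism compactly supported in $\inte B_0$, we may assume that $f$ is the identity on a small round ball $B$ centered at $p$. Since $\inte B_0$ is diffeomorphic to $\R^3$, there is a second such diffeomorphism that maps $f(O)$ into $B$ and is a contracting homothety about $p$ on $B$. Postcompose with it as well. Now $f$ is unchanged on each $h(T_i)$, it is conformal on $B$, and
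\[ f(Y)\subset O,\qquad f(O)\subset B,\qquad f(B)\subset B. \]

As long as an orbit remains in $\bigcup_ih(T_i)$, the corresponding iterate is locally a similarity conjugated by $h$. Once the orbit leaves this set, it reaches $B$ within two steps, and all later steps are conformal. Hence $f$ is UQR. The iterates converge to $p$ locally uniformly outside $h(X)$, while the nowhere dense set $h(X)$ is invariant. Thus $J(f)=h(X)$. The forward orbit of the branch set lies in the closed set $Y$, which misses $h(X)$, so $f$ is hyperbolic.
\end{proof}

\end{document}
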